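\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}

\begin{document}

\title{Relative Bounded Cohomology via Chains of Walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a non-elementary group acting properly on a geodesic metric space with a contracting element. Huangfu and Wan proved that the second bounded cohomology of $G$ relative to finitely many Morse subgroups of infinite index has dimension the continuum. We give a short self-contained proof. Our quasimorphisms count nested walls in the given space and have defect at most $9$. No hyperbolic space is constructed, and the only result quoted is Neumann's lemma on coverings by cosets.
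\end{abstract}

\maketitle

\section{Introduction}

\subsection{(Relative) bounded cohomology}
The bounded cohomology of groups and of pairs of groups goes back, as a geometric tool, to Gromov \cite{Gro82}. In degree two, the usual source of classes is a \textit{quasimorphism}: a function $\phi:G\to\R$ whose \textit{defect}
$$\Delta(\phi):=\sup_{f,f'\in G}|\phi(f)+\phi(f')-\phi(ff')|$$
is finite. Brooks \cite{Bro81} obtained quasimorphisms on free groups by counting occurrences of a word. Versions of his construction show that $H^2_b(G;\R)$ is infinite-dimensional for non-elementary hyperbolic groups \cite{EF97}, and for groups with suitable actions on hyperbolic spaces \cite{Fuj98,BF02} or on CAT(0) spaces \cite{BF09}. The same holds for all acylindrically hyperbolic groups \cite{HO13}.

The relative problem asks for classes that vanish on prescribed subgroups. Pagliantini and Rolli \cite{PR15} solved it for a finitely generated subgroup of infinite index in a free group of finite rank. Antol\'in, Mj, Sisto and Taylor \cite{AMST} obtained related results for finite families of hyperbolically embedded subgroups.

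\subsection{Contracting elements}
Huangfu and Wan extended the theorem of Pagliantini and Rolli to proper actions with contracting elements. The definitions are recalled in Section~\ref{Sec:Prelim}; \textit{non-elementary} means not virtually cyclic.

\begin{theorem}[{\cite[Theorem 1.1]{HW26}}]\label{MainThm}
Suppose that a non-elementary countable group $G$ acts properly on a geodesic metric space $X$ with a contracting element, and that $H_1,\dots,H_n$ are Morse subgroups of infinite index. Then there is an injective linear map $\omega:\ell^1\to H^2_b(G;\R)$ such that every class in its image is represented by a cocycle vanishing on all the $H_i$. Furthermore, the real vector space $H^2_b(G,\{H_i\}_{i=1}^n;\R)$ has dimension $2^{\aleph_0}$.
\end{theorem}

The proof in \cite{HW26} passes through a hyperbolic space. Yang's extension lemma \cite{Yan19} and a lemma of Han, Yang and Zou \cite{HYZ23} supply a new contracting element, whose projection complex \cite{BBF15} is a quasi-tree on which the $H_i$ are elliptic. The action on this quasi-tree is acylindrical by \cite{Sis18,BBFS19}. The defect estimates of \cite{Fuj98} and the Schottky group arguments of \cite{BF02} are then applied to it.

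The aim of this note is to prove Theorem~\ref{MainThm} directly from the definition of contraction. We use none of the results just listed, and we work in $X$ with a single contracting element throughout. The theorem will follow from Proposition~\ref{Prop:QM}, which gives an explicit sequence of integer-valued quasimorphisms of defect at most $9$ that vanish identically on the $H_i$.

\begin{remark}
Of the Morse property we use only that geodesics with endpoints in an orbit of $H_i$ stay uniformly close to that orbit. We also recover the application to bounded generation from \cite{HW26} (Corollary~\ref{Cor:BG}). The separate result of \cite{HW26} on normal closures is not treated here.
\end{remark}

\subsection{Sketch of proof}
Let $a$ be a contracting element. The points that project far to the left on its axis, and those that project far to the right, form the two sides of a wall $W$. Adding two triangle inequalities shows that translates of $W$ never cross (Lemma~\ref{Lem:Wall}). This is the only form of negative curvature we need for the defect. For any wall whose translates do not cross, take the length of a longest chain of translates separating $x$ from $y$, and antisymmetrize. A combinatorial argument shows that the result is a quasimorphism (Lemma~\ref{Lem:Count}).

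It remains to choose the walls. Neumann's lemma gives an element $g$ that cannot be read along the orbits of the $H_i$, nor along the axis of $a$ (Proposition~\ref{Prop:Marker}). We thicken $W$ along words $a^{e}ga^{e'}$. The first property of $g$ makes the resulting quasimorphisms vanish on the $H_i$. The second lets us use $g$ as a marker, so that nontriviality and independence reduce to comparing lengths of intervals on one geodesic (Lemma~\ref{Lem:Words}).

Several of the ideas come from earlier work. Our walls, their nesting and the chain count are set-theoretic versions of Bowditch's annuli and crossratios \cite{Bow98}. Walls defined by projection to a geodesic are the curtains of Petyt, Spriano and Zalloum \cite{PSZ24}, and Petyt and Zalloum \cite{PZ24} use such walls for contracting geodesics to build a hyperbolic space. The closest precedent for Lemma~\ref{Lem:Count} is the construction of Fern\'os, Forester and Tao \cite{FFT19}, who count nested half-spaces in CAT(0) cube complexes and bound the defect using medians. Counting along contracting geodesics in a non-hyperbolic space was done, by a different method, in \cite{BF09}. Lemmas~\ref{Lem:Flip} and~\ref{Lem:Ext} are analogues of the flipping lemma of Caprace and Sageev \cite{CS11} and of Yang's extension lemma \cite{Yan19}. Neumann's lemma is used as in \cite[Section 3]{HW26}; compare also \cite[Section 5]{HMO24}. Words with increasing exponents appear in \cite{EF97,BF02}, and the final passage to $\ell^1$ is the standard one from \cite{EF97}.

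\medskip
\paragraph{\textbf{Structure of the paper}}
Section~\ref{Sec:Prelim} fixes the definitions and constructs $W$. Section~\ref{Sec:Morse} produces the element $g$. The quasimorphisms are built in Section~\ref{Sec:QM}, and Theorem~\ref{MainThm} is deduced in Section~\ref{Sec:Main}.

\section{Preliminaries}\label{Sec:Prelim}

Throughout, $G$, $(X,d)$ and $H_1,\dots,H_n$ are as in Theorem~\ref{MainThm}. Fix a base point $o\in X$ and put $|f|:=d(o,fo)$ for $f\in G$. \textit{Properness} means that $\{f\in G:|f|\le r\}$ is finite for every $r$. We write $[x,y]$ for a geodesic from $x$ to $y$, and $N_r(Z)$ for the union of the closed $r$-balls centered in $Z$. A subgroup $H$ is \textit{Morse} if for every $\lambda\ge1$ there is $r$ such that all $(\lambda,\lambda)$-quasi-geodesics with endpoints in $Ho$ lie in $N_r(Ho)$.

\subsection{Contracting elements}

\begin{definition}
An element $a\in G$ is \textit{contracting} if $i\mapsto a^io$ is a quasi-isometric embedding of $\Z$, and there is $C\ge 0$ such that every geodesic at distance at least $C$ from $Y:=\langle a\rangle o$ has closest point projection to $Y$ of diameter at most $C$.
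\end{definition}

Fix such $a$, $Y$ and $C$. For $x\in X$, let $p(x)$ be the least integer $i$ that minimizes $d(x,a^io)$. Then $p(ax)=p(x)+1$ and $p(a^io)=i$. The next lemma is standard.

\begin{lemma}\label{Lem:Contract}
There is an integer $K\ge1$ with the following properties, where $D$ denotes the closed ball of radius $K$ about $o$.
\begin{enumerate}
\item If $p(x)\le -K$ and $p(y)\ge K$, then every geodesic $[x,y]$ meets $D$.
\item If $x,y\in N_K(Y)$, then every geodesic $[x,y]$ lies in $N_{4K}(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Subdivide $[x,y]$ into pieces of length at most $1$. Retain $x$, $y$ and those subdivision points that lie in $N_{C+1}(Y)$. Let $z,z'$ be consecutive retained points. Either the subsegment between them is at distance at least $C$ from $Y$, or it is a single piece with both ends in $N_{C+1}(Y)$. In both cases
$$d(a^{p(z)}o,a^{p(z')}o)\le 2C+3.$$
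Hence $|p(z)-p(z')|\le K_0$ for a constant $K_0\ge 1$ independent of $[x,y]$. Choose an integer $K\ge \max\{K_0,\ C+1+K_0|a|\}$.

In (1), the first retained point $z$ with $p(z)\ge0$ has $p(z)<K_0$. So $z\ne x,y$, and $d(z,o)\le C+1+K_0|a|\le K$. In (2), all retained points lie in $N_K(Y)$, and consecutive ones are at distance at most $2K+2C+3\le 4K+1$. Thus $[x,y]\subseteq N_{4K}(Y)$.
\end{proof}

\subsection{Walls}

\begin{definition}
A \textit{wall} is an ordered pair $V=(V^-,V^+)$ of disjoint subsets of $X$, its \textit{sides}, whose union is not $X$. It \textit{separates $x$ from $y$} if $x\in V^-$ and $y\in V^+$; the order matters. Two walls \textit{cross} if each side of one meets each side of the other. We write
$$V<U\quad\text{if}\quad V^+\cup U^-=X.$$
\end{definition}

If $V<U$, then $V^-\subseteq U^-$ and $U^+\subseteq V^+$. It follows that $<$ is a $G$-invariant strict partial order.

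Choose an integer $r\ge K$ with $|a^r|>3K$, and set
$$L:=r+K,\qquad A:=\{p\le -L\},\qquad B:=\{p\ge L\},\qquad W:=(A,B).$$

\begin{lemma}\label{Lem:Wall}
The ball $D$ is disjoint from $A\cup B$, and it meets every geodesic from $A$ to $B$. No two translates of the wall $W$ cross.
\end{lemma}

\begin{proof}
Put $q_\pm:=a^{\pm r}o$, and let $x\in A$ and $y\in B$. By Lemma~\ref{Lem:Contract}(1), translated by $a^{-r}$, a geodesic $[x,o]$ passes within $K$ of $q_-$. Therefore
$$d(x,o)\ge d(x,q_-)+|a^r|-2K>d(x,q_-)+K.$$
Likewise $d(y,o)>d(y,q_+)+K$. In particular $x,y\notin D$. Every geodesic $[x,y]$ meets $D$ by Lemma~\ref{Lem:Contract}(1), so
$$d(x,y)\ge d(x,o)+d(o,y)-2K>d(x,q_-)+d(y,q_+).$$
Adding two such inequalities, we find that for all $x,x'\in A$ and $y,y'\in B$,
\begin{equation}\label{Equ:Four}
d(x,y)+d(x',y')>d(x,x')+d(y,y').
\end{equation}
If $W$ crossed $tW$, we could choose $x\in A\cap tA$, $x'\in A\cap tB$, $y\in B\cap tA$ and $y'\in B\cap tB$. Then \eqref{Equ:Four} for $tW$ would be the reverse of \eqref{Equ:Four} for $W$.
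\end{proof}

Let
$$\Gamma:=\{s\in G: W<sW\}.$$
This is a semigroup, and it contains $a^e$ for all $e\ge 2L$. For $u\in\Gamma$ we have $uB\subseteq B$, so
$$W_u:=(A,uB)$$
is a wall whose sides are contained in those of $W$. In particular, no two translates of $W_u$ cross.

\begin{definition}
For $s\in G$, an \textit{$s$-segment} is an unoriented geodesic segment with one endpoint in $tD$ and the other in $tsD$, for some $t\in G$. Its length differs from $|s|$ by at most $2K$.
\end{definition}

\begin{lemma}\label{Lem:Read}
Let $u=s_1\cdots s_k$ with $k\ge 1$ and $s_1,\dots,s_k\in\Gamma$.
\begin{enumerate}
\item Every geodesic from $o$ to $uo$ is the concatenation of an $s_1$-segment, \dots, an $s_k$-segment, in this order.
\item If a translate of $W_u$ separates $x$ from $y$, then every geodesic from $x$ to $y$ contains such a concatenation.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t_0=1$ and $t_i=s_1\cdots s_i$, so that $t_0W<\dots<t_kW$. It suffices to show that a geodesic from a point $x\in A\cup D$ to a point $y\in u(B\cup D)$ meets $t_0D,\dots,t_kD$ in this order.

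Since $y\notin t_kA$, we have $y\in t_iB$ for all $i<k$. Suppose that $z$ is a point of the geodesic in $t_i(A\cup D)$; for $i=0$ take $z=x$. By Lemma~\ref{Lem:Wall}, the subsegment from $z$ to $y$ contains a point $z'\in t_iD$. If $i<k$, then $z'\notin t_iB$ gives $z'\in t_{i+1}A$, and we continue from $z'$.
\end{proof}

\subsection{(Relative) bounded cohomology}
Let $C^k_b(G;\R)$ be the space of bounded functions $G^k\to\R$, with the usual inhomogeneous coboundary $\delta$. On functions of one variable, $\delta\phi(f,f')=\phi(f)+\phi(f')-\phi(ff')$. The cohomology of this complex is $H^*_b(G;\R)$. As in \cite{HW26}, $H^*_b(G,\{H_i\}_{i=1}^n;\R)$ is the cohomology of the subcomplex of cochains that vanish on each $H_i^k$.

If $\phi$ is a quasimorphism that vanishes on every $H_i$, then $\delta\phi$ is a cocycle in this subcomplex. Its class in $H^2_b(G;\R)$ is zero exactly when $\phi$ is at bounded distance from a homomorphism.

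\section{Morse subgroups of infinite index}\label{Sec:Morse}

Put $H_0:=\langle a\rangle$, which has infinite index because $G$ is non-elementary. In this section we prove the following.

\begin{proposition}\label{Prop:Marker}
There is $g\in\Gamma$ such that
\begin{enumerate}
\item for $0\le i\le n$, no geodesic with endpoints in $H_io$ contains a $g$-segment;
\item for $e\in\Z$, no $a^e$-segment contains a $g$-segment.
\end{enumerate}
\end{proposition}

We first show that $\Gamma$ is large, in the sense that every element of $G$ can be moved into it by a bounded correction.

\begin{lemma}\label{Lem:Flip}
Each of $A$ and $B$ contains a translate of $X\setminus A$ and a translate of $X\setminus B$.
\end{lemma}

\begin{proof}
Write $P\preceq Q$ if $Q$ contains a translate of $P$. Using powers of $a$, we see that $X\setminus B\preceq A$ and $X\setminus A\preceq B$. So it is enough to prove $A\preceq X\setminus A$ and $B\preceq X\setminus B$, since the four sets then form a cycle under $\preceq$.

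We first find a translate of $Y$ on which $p$ is bounded. Let $T$ be the set of cosets $fH_0$ such that $fY$ meets both $A$ and $B$. For such a coset, some geodesic with endpoints in $fY$ meets $D$, so $o\in N_{5K}(fY)$ by Lemma~\ref{Lem:Contract}(2). Thus $T$ is finite by properness. Now $\langle a\rangle$ acts on the infinite set $G/H_0$, and the finite orbits that meet $T$ have finite union. Choose $fH_0$ outside this union. Then $a^{-k}fH_0\in T$ for only finitely many $k\in\Z$; for all other $k$, the set $fY$ misses $a^kA$ or $a^kB$. Since $fo\in a^kA\cap a^{-k}B$ for large $k>0$, it follows that $fY$ misses $a^kB$ and $a^{-k}A$ for large $k>0$. So $p$ is bounded on $fY$.

Multiplying $f$ on the left by a power of $a$, we may assume that $fY\subseteq A$. Multiplying $f$ on the right by a large power of $a$, which does not change $fY$, we may also assume that $fA$ meets $B$. Since $Y$ meets both sides of $W$, the set $A$ meets both $fA$ and $fB$. As $W$ and $fW$ do not cross, $B\cap fB=\emptyset$. Thus $B\preceq X\setminus B$. Exchanging $A$ with $B$ and $a$ with $a^{-1}$ in this paragraph gives $A\preceq X\setminus A$.
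\end{proof}

\begin{lemma}\label{Lem:Ext}
There is a finite set $F=F^{-1}\subseteq G$ such that $FfF$ meets $\Gamma$ for every $f\in G$.
\end{lemma}

\begin{proof}
Let $F$ consist of four elements realizing the inclusions in Lemma~\ref{Lem:Flip}, and their inverses. Since $W$ and $fW$ do not cross, $P\cap fQ=\emptyset$ for some $P,Q\in\{A,B\}$. Choose $s,t\in F$ with $s(X\setminus B)\subseteq P$ and $t(X\setminus A)\subseteq Q$. Then $X\setminus B$ is disjoint from $s^{-1}ft(X\setminus A)$, which says that $s^{-1}ft\in\Gamma$.
\end{proof}

\begin{lemma}[{B.~H.~Neumann \cite[Lemma 4.1]{Neu54}}]\label{Lem:Neumann}
A group is not the union of finitely many cosets of subgroups of infinite index.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{Prop:Marker}]
By the Morse property and Lemma~\ref{Lem:Contract}(2), there is $R\ge 4K$ such that, for $0\le i\le n$, geodesics with endpoints in $H_io$ lie in $N_R(H_io)$. Also, every $a^e$-segment lies in a translate of $N_R(H_0o)$. Let $S:=\{s\in G:|s|\le R+K\}$, a finite symmetric set.

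Each $sH_it=(sH_is^{-1})st$ is a coset of a subgroup of infinite index. By Lemma~\ref{Lem:Neumann}, there is an element $f$ outside $\bigcup_{i=0}^n FSH_iSF$. By Lemma~\ref{Lem:Ext}, we may choose $g\in FfF\cap\Gamma$. Then $g\notin SH_iS$ for $0\le i\le n$.

If (1) or (2) failed, then after a translation some $N_R(H_io)$ would meet both $tD$ and $tgD$ for some $t\in G$. Then $t,tg\in H_iS$, and so $g\in SH_iS$, a contradiction.
\end{proof}

\section{Constructing quasimorphisms}\label{Sec:QM}

Fix $g$ as in Proposition~\ref{Prop:Marker}. This section is devoted to the following statement.

\begin{proposition}\label{Prop:QM}
There are functions $\phi_j:G\to\Z$ and elements $w_j\in\langle a,g\rangle$, for $j\ge1$, such that for all $m\ge1$:
\begin{enumerate}
\item $\Delta(\phi_j)\le 9$;
\item $\phi_j$ vanishes on $H_0,H_1,\dots,H_n$ and at $g^m$;
\item for each $f\in G$, only finitely many of the numbers $\phi_j(f)$ are nonzero;
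\item $\phi_j(w_j^m)\ge m-1$, and $\phi_k(w_j^m)=0$ for all $k>j$.
\end{enumerate}
\end{proposition}

\subsection{Counting chains of walls}
Fix $u\in\Gamma$. For nonempty sets $P,Q\subseteq X$, let $c(P|Q)$ be the largest length $k\ge0$ of a chain $V_1<\dots<V_k$ of translates of $W_u$ with $P\subseteq V_i^-$ and $Q\subseteq V_i^+$ for all $i$. This is finite by properness, because $to\in N_K([x,y])$ whenever $tW_u$ separates $x$ from $y$. We abbreviate $c(\{x\}|\{y,z\})$ to $c(x|yz)$, and so on. Define
$$h(x,y):=c(x|y)-c(y|x),\qquad \psi_u(f):=h(o,fo).$$

\begin{lemma}\label{Lem:Count}
The function $\psi_u$ is a quasimorphism with $\Delta(\psi_u)\le 9$.
\end{lemma}

\begin{proof}
We claim that for all $x,y,z\in X$,
\begin{equation}\label{Equ:Split}
-2\le c(x|y)-c(x|yz)-c(xz|y)\le 1.
\end{equation}
If $V<U$, then $z$ lies in $V^+$ or in $U^-$. So in a chain separating $x$ from $y$, at most one wall has $z$ on neither side. The remaining walls form one chain counted by $c(x|yz)$ and one counted by $c(xz|y)$. This proves the upper bound.

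For the lower bound, let $V_1<\dots<V_k$ realize $c(x|yz)$ and let $U_1<\dots<U_l$ realize $c(xz|y)$. Both chains separate $x$ from $y$, so we may assume $k,l\ge2$. We have
$$x\in V_k^-\cap U_1^-,\qquad y\in V_k^+\cap U_1^+,\qquad z\in V_k^+\cap U_1^-.$$
As $V_k$ and $U_1$ do not cross, $V_k^-\cap U_1^+=\emptyset$. These two sets contain the complements of $V_{k-1}^+$ and $U_2^-$, respectively. Hence $V_{k-1}<U_2$, and
$$V_1<\dots<V_{k-1}<U_2<\dots<U_l$$
is a chain of length $k+l-2$ separating $x$ from $y$. This proves \eqref{Equ:Split}.

Now put
$$\mu_x:=c(x|yz)-c(yz|x),\quad \mu_y:=c(y|xz)-c(xz|y),\quad \mu_z:=c(z|xy)-c(xy|z).$$
Applying \eqref{Equ:Split} to $c(x|y)$ and $c(y|x)$ gives $|h(x,y)-(\mu_x-\mu_y)|\le3$, and similarly for the pairs $(y,z)$ and $(z,x)$. In the cyclic sum the $\mu$'s cancel, so
$$|h(x,y)+h(y,z)+h(z,x)|\le 9.$$
Since $h$ is antisymmetric and $G$-invariant, the lemma follows on taking $(x,y,z)=(o,fo,ff'o)$.
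\end{proof}

\subsection{Choosing the words}
Put $E:=|g|+2K$. Choose integers $e_0,e_1,\dots\ge 2L$ such that the numbers $\lambda_j:=|a^{e_j}|$ satisfy
$$\lambda_0\ge 10E,\qquad \lambda_{j+1}\ge\lambda_j+10E.$$
A $g$-segment has length at most $E$, and an $a^{e_j}$-segment has length within $E$ of $\lambda_j$. For $j\ge1$, define elements of $\Gamma$ by
$$u_j:=a^{e_j}\,g\,a^{e_{j+1}},\qquad w_j:=u_j\,g\,a^{e_0}\,g.$$
The next lemma says that along the powers of $w_j$ one can read neither a later word $u_k$ nor the word $u_j$ backwards.

\begin{lemma}\label{Lem:Words}
Let $j,m\ge1$, and let $\gamma$ be a geodesic from $o$ to $w_j^mo$.
\begin{enumerate}
\item If $k>j$, then $\gamma$ contains no $a^{e_{k+1}}$-segment.
\item $\gamma$ contains no concatenation of an $a^{e_{j+1}}$-segment $I'$, a $g$-segment $J$ and an $a^{e_j}$-segment $I$, in this order.
\end{enumerate}
\end{lemma}

\begin{proof}
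Identify $\gamma$ with an interval of $\R$ by arc length. By Lemma~\ref{Lem:Read}(1), it is cut into segments, which we call \textit{tiles}, labelled
$$a^{e_j},\ g,\ a^{e_{j+1}},\ g,\ a^{e_0},\ g$$
and repeated $m$ times. An \textit{$i$-block} is an $a^{e_i}$-tile together with its adjacent $g$-tiles. Its length is at most $\lambda_i+3E$.

By Proposition~\ref{Prop:Marker}(2), an $a^{e_{k+1}}$-segment of $\gamma$ contains no $g$-tile, so it lies in some $i$-block. Its length is at least $\lambda_{k+1}-E$, which forces $i\ge k+1$. Since $i\le j+1$, this proves (1).

For (2), suppose that $I',J,I$ exist; see Figure~\ref{Fig:Tiles}. By the previous paragraph, $I'$ lies in a $(j+1)$-block. Let $\beta$ be the right endpoint of that block. The block is at most $4E$ longer than $I'$, so $I'$ ends in $[\beta-4E,\beta]$. Hence $I$ starts in $[\beta-4E,\beta+E]$. Its length is at least $\lambda_j-E\ge\lambda_0+9E$, so
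$$I\supseteq[\beta+E,\ \beta+\lambda_0+5E].$$
But the block is followed by an $a^{e_0}$-tile and then by a $g$-tile, and this $g$-tile lies in $[\beta+\lambda_0-E,\ \beta+\lambda_0+2E]$. Thus $I$ contains a $g$-segment, contrary to Proposition~\ref{Prop:Marker}(2).
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw (0,0)--(10.8,0);
\draw[line width=3pt] (0.3,0)--(0.7,0);
\draw[line width=3pt] (5.6,0)--(6.0,0);
\draw[line width=3pt] (7.4,0)--(7.8,0);
\node[above] at (0.5,0.05) {$g$};
\node[above] at (3.1,0.05) {$a^{e_{j+1}}$};
\node[above] at (5.8,0.05) {$g$};
\node[above] at (6.7,0.05) {$a^{e_0}$};
\node[above] at (7.6,0.05) {$g$};
\node[below] at (6.0,-0.05) {$\beta$};
\node[right] at (10.8,0) {$\gamma$};
\draw[|-|] (0.8,-0.9)--(5.7,-0.9);
\draw (5.7,-0.9)--(6.1,-0.9);
\draw[|-|] (6.1,-0.9)--(9.6,-0.9);
\node[below] at (3.2,-1) {$I'$};
\node[below] at (5.9,-1) {$J$};
\node[below] at (7.9,-1) {$I$};
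\end{tikzpicture}
\caption{In a backward copy of $u_j$, the segment $I$ would cover a $g$-tile}\label{Fig:Tiles}
\end{figure}

\subsection{The sequence of quasimorphisms}

\begin{proof}[Proof of Proposition~\ref{Prop:QM}]
Set $\phi_j:=\psi_{u_j}$. Item (1) is Lemma~\ref{Lem:Count}.

If $\phi_k(f)\ne0$, then a translate of $W_{u_k}$ separates $o$ from $fo$, or $fo$ from $o$. By Lemma~\ref{Lem:Read}(2),
\begin{equation}\label{Equ:Support}
\phi_k(f)\neq0\ \Longrightarrow\ [o,fo]\text{ contains a $g$-segment and an $a^{e_{k+1}}$-segment.}
\end{equation}
Hence $\phi_k$ vanishes on each $H_i$, by Proposition~\ref{Prop:Marker}(1). By Lemma~\ref{Lem:Read}(1), a geodesic $[o,g^mo]$ is a concatenation of $g$-segments. An $a^{e_{k+1}}$-segment in it would contain none of them, and so would have length at most $2E<\lambda_{k+1}-E$. Thus $\phi_k(g^m)=0$, which completes (2). Item (3) follows from \eqref{Equ:Support} because $\lambda_k\to\infty$. The second half of (4) follows from \eqref{Equ:Support} and Lemma~\ref{Lem:Words}(1).

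Finally, write $u=u_j$ and $w=w_j$, and let $c$ count translates of $W_u$. Since $u^{-1}w\in\Gamma$, we have $uB\cup wA=X$, that is, $W_u<wW_u$. For $0<i<m$ we have $W<w^iW$ and $w^iuW<w^mW$. As $o\notin A\cup B$, these give $o\in w^iA$ and $w^mo\in w^iuB$. So the chain
$$wW_u<\dots<w^{m-1}W_u$$
separates $o$ from $w^mo$, and $c(o|w^mo)\ge m-1$. On the other hand, no translate of $W_u$ separates $w^mo$ from $o$. Otherwise Lemma~\ref{Lem:Read}(2), applied to $[o,w^mo]$ traversed backwards, would contradict Lemma~\ref{Lem:Words}(2). Therefore $c(w^mo|o)=0$ and $\phi_j(w_j^m)\ge m-1$.
\end{proof}

\section{The proof of Theorem \ref{MainThm}}\label{Sec:Main}

\begin{proof}[Proof of Theorem~\ref{MainThm}]
For $\xi=(\xi_j)_{j\ge1}\in\ell^1$, put
$$\Phi_\xi:=\sum_{j\ge1}\xi_j\phi_j.$$
By Proposition~\ref{Prop:QM}(1)--(3), the sum is finite at each element of $G$, and it defines a quasimorphism of defect at most $9\|\xi\|_1$ that vanishes on every $H_i$. So $\xi\mapsto[\delta\Phi_\xi]$ is a linear map $\omega:\ell^1\to H^2_b(G;\R)$, and the representatives $\delta\Phi_\xi$ vanish on every $H_i\times H_i$.

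Suppose that $\omega(\xi)=0$, so that $\Phi_\xi$ is at bounded distance from a homomorphism $\rho:G\to\R$. Since $\Phi_\xi$ vanishes on the positive powers of $a$ and of $g$, we have $\rho(a)=\rho(g)=0$. Hence $\Phi_\xi$ is bounded on $\langle a,g\rangle$. If $\xi\ne0$, let $j$ be the least index with $\xi_j\ne0$. By Proposition~\ref{Prop:QM}(4),
$$|\Phi_\xi(w_j^m)|=|\xi_j|\,\phi_j(w_j^m)\ge|\xi_j|(m-1)\qquad\text{for all }m\ge1,$$
a contradiction. Thus $\omega$ is injective.

By construction $\omega$ factors through $H^2_b(G,\{H_i\}_{i=1}^n;\R)$, so $\ell^1$ embeds in this space too. The sequences $(\theta^j)_{j\ge1}$ with $0<\theta<1$ are linearly independent in $\ell^1$, so the dimension is at least $2^{\aleph_0}$. It is at most $2^{\aleph_0}$ because $G$ is countable, and there are only $2^{\aleph_0}$ functions $G^2\to\R$.
\end{proof}

We end with the application from \cite{HW26}, which says that $G$ is not boundedly generated by $H_1,\dots,H_n$.

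\begin{corollary}\label{Cor:BG}
There is $w\in G$ such that, for every $N$, some power of $w$ is not a product of $N$ conjugates of elements of $H_1\cup\dots\cup H_n$.
\end{corollary}

\begin{proof}
The definition of $\phi_1$ gives $\phi_1(f^{-1})=-\phi_1(f)$. Hence $|\phi_1|\le18$ on conjugates of elements of the $H_i$, and $|\phi_1|\le 27N$ on products of $N$ such conjugates. Since $\phi_1(w_1^m)\ge m-1$, we may take $w=w_1$.
\end{proof}

\end{document}
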